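\documentclass[a4paper,10pt]{article}
\usepackage{amsthm,amsmath,amssymb,enumitem,geometry}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\se}{\succsim}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\ca}{\operatorname{ca}}
\newcommand{\axiom}[2]{\begin{itemize}[leftmargin=3.6em,labelsep=1em]
\item[\textbf{#1}] #2\end{itemize}}

\title{Closed mixture preorders have\\ mixture-preserving multi-representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We characterize the preorders on an arbitrary mixture space that can be represented by a set of real-valued mixture-preserving functions. They are exactly the strongly independent preorders whose graph is closed in the weak topology. This answers a question of McCarthy, Mikkola and Thomas, and removes the countability hypothesis from their representation theorem. Closedness in any locally convex topology is sufficient, and there is an equivalent axiom that mentions no topology. We then determine when, for lotteries on a Polish space with the narrow topology, the representing functions can be taken to be expected utilities. Closed contour sets guarantee continuous utilities only on discrete spaces, which answers a question of Dubra, Maccheroni and Ok in the negative. A closed graph guarantees continuous utilities exactly on compact or discrete spaces, and Borel utilities exactly on compact or countable spaces. On every other Polish space, including the real line, it guarantees universally measurable utilities if and only if a medial limit exists, a statement independent of ZFC.
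\end{abstract}

\section{Introduction}\label{s:intro}

An agent who satisfies strong independence but cannot rank every pair of prospects is naturally described by a set of utility functions: one prospect is at least as good as another when all the functions agree that it is. Since \citet{A} and \citet{SB}, a basic problem has been to say when such a description exists. Its most general form concerns a preorder on a mixture space, and asks for a \emph{multi-representation} by real-valued functions that preserve mixtures.

\citet{MMT}, henceforth MMT, showed that the mixture continuity axiom of \citet{HM} is not enough. Their main positive theorem is that it becomes enough when supplemented by `countable domination', an axiom that is not itself necessary. They also showed that a closed graph in the weak topology is necessary. They left open whether it is sufficient, and whether there is any nontrivial necessary and sufficient condition.

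Theorem~\ref{t:main} settles both questions, with no restriction on the mixture space or on the Archimedean structure of the preorder. A closed graph is sufficient. It is also equivalent to `tremble continuity', which says that a failure of weak preference survives small enough perturbations of both alternatives. The proof is short, and rests on applying the algebraic separation theorem to a cone generated by differences of two neighbourhoods.

The same argument shows that closedness in \emph{any} locally convex topology gives a mixture-preserving multi-representation (Theorem~\ref{t:lc}). One would then like the representing functions to be regular with respect to that topology. We examine this in the principal application, lotteries on a Polish space, where the expected multi-utility theorem of \citet{DMO} covers closed preorders and compact prize spaces. Theorem~\ref{t:con} shows that closed contour sets cannot replace the closed graph in their result. Theorem~\ref{t:cl} says exactly how far compactness can be relaxed.

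Section~\ref{s:main} states the results, and section~\ref{s:lit} compares them with earlier work. Section~\ref{s:TC} discusses tremble continuity. Section~\ref{s:proofs} gives the proofs and counterexamples, relying on auxiliary results about lotteries that are proved in appendix~\ref{s:aux}.

\section{Main results}\label{s:main}

Let $M$ be a mixture space in the sense of \citet{H}. By Hausner's embedding theorem we may regard $M$ as a nonempty convex subset of a real vector space, with mixtures $x\al y=\al x+(1-\al)y$. Its mixture subspaces are then its nonempty convex subsets. A \emph{mixture preorder} is a preorder $\se$ on $M$ satisfying strong independence:
\axiom{SI}{For $x,y,z\in M$ and $\al\in(0,1)$, $x\se y\iff x\al z\se y\al z$.}
We call $(M,\se)$ a \emph{preordered mixture space}, and write $\Gamma=\{(x,y):x\se y\}$ for the graph. A function $u\colon M\to\R$ is \emph{mixture preserving} if $u(x\al y)=\al u(x)+(1-\al)u(y)$ always, and \emph{increasing} if $x\se y$ implies $u(x)\ge u(y)$. The property to be characterized is
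\axiom{MR}{For some nonempty set $\mathcal U$ of mixture-preserving functions $M\to\R$, we have $x\se y$ exactly when $u(x)\geq u(y)$ for every $u\in\mathcal U$.}
When $M$ has a topology, we use two conditions, in MMT's terminology.
\axiom{Con}{$\se$ is \emph{continuous}: the sets $\{y:y\se x\}$ and $\{y:x\se y\}$ are closed for each $x$.}
\axiom{Cl}{$\se$ is \emph{closed}: $\Gamma$ is closed in $M\times M$.}
Clearly Cl implies Con. The \emph{weak topology} on $M$ is the one generated by all mixture-preserving functions $M\to\R$.

Our new axiom uses only the mixing operation. A \emph{tremble} is a function $\ep\colon M\to(0,1)$. For $x\in M$, let $T_\ep(x)$ be the smallest mixture subspace containing the points $z\,\ep(z)\,x$ for all $z\in M$. \emph{Tremble continuity} is
\axiom{TC}{For $x,y\in M$: if for every tremble $\ep$ there are $x'\in T_\ep(x)$ and $y'\in T_\ep(y)$ with $x'\se y'$, then $x\se y$.}

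\begin{thm}\label{t:main}
Let $(M,\se)$ be any preordered mixture space, and give $M$ the weak topology. Then
\[
\mathrm{MR}\iff\mathrm{Cl}\iff\mathrm{TC}.
\]
\end{thm}

This is a special case of a result that assumes no continuity at all. It identifies the closure of any mixture preorder as its smallest extension satisfying MR.

\begin{thm}\label{t:closure}
For any preordered mixture space $(M,\se)$ and $x,y\in M$, the following are equivalent.
\begin{enumerate}[nosep,label=(\roman*)]
\item $u(x)\ge u(y)$ for every increasing mixture-preserving $u\colon M\to\R$.
\item For every tremble $\ep$, the set $T_\ep(x)\times T_\ep(y)$ meets $\Gamma$.
\item $(x,y)$ is in the closure of $\Gamma$ when $M$ has the weak topology.
\end{enumerate}
\end{thm}

In applications one may prefer another topology. Call a topology on $M$ \emph{locally convex} if every point has a base of convex neighbourhoods and each map $\al\mapsto z\al x$ from $[0,1]$ to $M$ is continuous. Examples are the weak topology and any topology inherited from a locally convex vector space.

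\begin{thm}\label{t:lc}
A mixture preorder satisfies $\mathrm{MR}$ if and only if it is closed in some locally convex topology on $M$.
\end{thm}

We turn to lotteries. Let $X$ be a nonempty Polish space. Let $P(X)$ be the set of Borel probability measures on $X$, with the narrow topology, that is, the one generated by integrals of bounded continuous functions. Write $p(u)=\int u\,dp$. A \emph{representation by continuous utilities} is a nonempty set $\mathcal U$ of bounded continuous functions $X\to\R$ such that
\[
p\se q\iff p(u)\ge q(u)\text{ for all }u\in\mathcal U.
\]
Representations by \emph{Borel} and by \emph{universally measurable} utilities are defined likewise.\footnote{A function is universally measurable if it is measurable for the completion of every $p\in P(X)$. Requiring boundedness loses nothing, since an unbounded function fails to be integrable for some countably supported lottery.}

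\begin{thm}\label{t:con}
Let $X$ be a nonempty Polish space.
\begin{enumerate}[nosep,label=(\roman*)]
\item Every continuous mixture preorder on $P(X)$ satisfies $\mathrm{MR}$ with a set of bounded functions.
\item All continuous mixture preorders on $P(X)$ have representations by continuous utilities if and only if $X$ is discrete. If $X$ is not discrete, some continuous mixture preorder on $P(X)$ is not closed.
\item All continuous mixture preorders on $P(X)$ have representations by Borel utilities if and only if $X$ is countable. The same holds for universally measurable utilities.
\end{enumerate}
\end{thm}

For closed preorders we need one more notion. Let $Q=[0,1]^{\N}$, where $\N=\{1,2,\dots\}$, with the product topology. For $\mu\in P(Q)$ let $b(\mu)\in Q$ be its coordinatewise mean. A \emph{medial limit} is a positive linear functional $\Lambda$ on $\ell^\infty$ such that $\Lambda(1,1,\dots)=1$, $\Lambda$ vanishes on finitely supported sequences, the restriction of $\Lambda$ to $Q$ is universally measurable, and
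\[
\Lambda(b(\mu))=\int_Q\Lambda\,d\mu\qquad\text{for all }\mu\in P(Q).
\]

\begin{thm}\label{t:cl}
Let $X$ be a nonempty Polish space. All closed mixture preorders on $P(X)$ have representations
\begin{enumerate}[nosep,label=(\roman*)]
\item by continuous utilities if and only if $X$ is compact or discrete;
\item by Borel utilities if and only if $X$ is compact or countable;
\item by universally measurable utilities if and only if $X$ is compact, or $X$ is countable, or a medial limit exists.
\end{enumerate}
\end{thm}

Mokobodzki constructed a medial limit from the continuum hypothesis \citep[see][]{Me}. On the other hand, \citet{La} proved it consistent with ZFC that there is no universally measurable, finitely additive probability on the power set of $\N$ that vanishes on singletons. In that case there is no medial limit. Hence:

\begin{cor}
If ZFC is consistent, it neither proves nor refutes that every closed mixture preorder on $P(\R)$ has a representation by universally measurable utilities.
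\end{cor}

\subsection{Related literature}\label{s:lit}

The closest result is MMT's Theorem~2.4, which extends the theorem of \citet{SB}. It derives MR from two axioms. The first is mixture continuity (MC): if $x\al y\succ z$ for all $\al\in(0,1]$, then $y\se z$. The second is countable domination (CD): there is a countable $D\subset\Gamma$ such that, for each $(s,t)\in\Gamma$, some $(x,y)\in D$ and $\al\in(0,1)$ satisfy $x\al t\se y\al s$. CD fails even for the coordinatewise order on $\R^\N$, which evidently satisfies MR. Theorem~\ref{t:main} replaces this pair of axioms by one that is strictly weaker and cannot be weakened further.

MMT's Theorem~2.5 gives $\mathrm{MR}\Rightarrow\mathrm{Cl}\Rightarrow\mathrm{Con}\Rightarrow\mathrm{MC}$ for the weak topology, and shows that the last two implications are strict. They obtain the converse of the first when CD holds or $M$ is a vector space, and pose the general case as an open question. Subsequently, \citet{Le} showed that for simple lotteries on a set $Z$, \emph{sequential} closedness in the weak topology guarantees MR just when $Z$ is countable. Thus Cl in Theorem~\ref{t:main} can be replaced neither by Con nor by its sequential version.

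The expected multi-utility theorem of \citet{DMO} states that, if $X$ is compact metric, every closed mixture preorder on $P(X)$ has a representation by continuous utilities. We use it for the compact case of Theorem~\ref{t:cl}. They asked whether Cl could be weakened to Con or MC. MMT ruled out MC, and recorded the case of Con as open in their section~2.1. Theorem~\ref{t:con} rules out Con for every infinite compact metric space.

That continuous utilities may fail to exist without compactness is due to \citet{E}, who also gave positive results for compactly supported lotteries and for countable prize sets; on the latter see also \citet{Le}. So Theorem~\ref{t:cl}(i) should be seen as delimiting a known phenomenon, and we claim no novelty for the positive results on countable spaces. The measurable cases, (ii) and (iii), appear to be new.

The method for the positive half of (iii) is borrowed. It combines a minimax argument on compact sets, medial limits along increasing unions, and Choquet's capacitability argument, in the manner of Mokobodzki's separation results for sets of measures \citep[see][]{DM}. For a recent separation argument of this type, see \citet{P}.

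\section{Tremble continuity}\label{s:TC}

A tremble assigns to each alternative $z$ a small probability $\ep(z)$ with which $z$ may replace the intended alternative. The set $T_\ep(x)$ consists of the results of randomizing over finitely many such disturbances of $x$. It contains $x=x\,\ep(x)\,x$, and therefore contains $z\al x$ whenever $0\le\al\le\ep(z)$. TC says that if $x\not\se y$, then some tremble is small enough that no disturbed version of $x$ is weakly preferred to a disturbed version of $y$.\footnote{The sets $T_\ep(x)$ are modelled on the usual basic neighbourhoods of the finest locally convex topology on a vector space.}

TC directly implies MC: if $x\al y\succ z$ for all $\al\in(0,1]$, then for any tremble the points $x\,\ep(x)\,y\in T_\ep(y)$ and $z\in T_\ep(z)$ are suitably ranked, so $y\se z$. The difference is that MC considers one disturbance at a time, whereas TC considers all of them together.

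Letting $\ep$ depend on $z$ is what allows unbounded utility. For constant $\ep$ we have $T_\ep(x)=\{s\ep x:s\in M\}$, and restricting to constant trembles gives a stronger, uniform axiom.
\axiom{UTC}{For $x,y\in M$: if for every $\ep\in(0,1)$ there are $s,t\in M$ with $s\ep x\se t\ep y$, then $x\se y$.}

\begin{prop}\label{p:bounded}
A mixture preorder satisfies $\mathrm{UTC}$ if and only if it satisfies $\mathrm{MR}$ with a set of bounded functions.
\end{prop}

We prove this in section~\ref{s:abstract}.

\begin{rem}
Convex neighbourhoods cannot be dispensed with in Theorem~\ref{t:lc}. The almost-everywhere order on $L^p[0,1]$, for $0<p<1$, is a closed mixture preorder. But, as is well known, this space has no nonzero positive linear functional, so MR fails.
\end{rem}

\section{Proofs of main results}\label{s:proofs}

\subsection{Cones and separation}

We use the standard reduction to cones (\citealp{SB}; MMT, section~4.1). Given a preordered mixture space, put
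\[
V=\{\lambda(s-t):\lambda>0,\ s,t\in M\},\qquad C=\{\lambda(x-y):\lambda>0,\ x\se y\}.
\]
Then $V$ is a vector space, $C\subset V$ is a convex cone, and
\begin{equation}\label{e:cone}
x\se y\iff x-y\in C\qquad(x,y\in M).
\end{equation}
Conversely, any convex cone $C\subset V$ containing $0$ defines by \eqref{e:cone} a mixture preorder whose cone is $C$. In particular, $\Gamma$ is convex.

A point $v$ is \emph{internal} to $W\subset V$ if, for each $v'\in V$, $v+\theta v'\in W$ for all sufficiently small $\theta\ge0$. The algebraic separation theorem says that two disjoint nonempty convex sets, one of which has an internal point, can be separated by a nonzero linear functional \citep[Thm.~5.61]{AB}.

Say that $A\subset M$ \emph{surrounds} $x$ if $A$ is convex and, for each $z\in M$, $z\al x\in A$ for all sufficiently small $\al\ge0$. Thus $T_\ep(x)$ surrounds $x$. The key observation is that, although $x$ and $y$ need not be internal to anything in $M$, sets surrounding them produce an internal point in $V$.

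\begin{lemma}\label{l:sep}
Suppose $A$ surrounds $x$, $B$ surrounds $y$, and $A\times B$ is disjoint from $\Gamma$. Then there is an increasing mixture-preserving $u\colon M\to\R$ such that $u(x)<u(y)$, and $u(a)\le u(b)$ for all $a\in A$ and $b\in B$.
\end{lemma}

\begin{proof}
Let $W=\{\lambda(a-b):\lambda>0,\ a\in A,\ b\in B\}$. It is convex because $A-B$ is convex, and it is disjoint from $C$ by \eqref{e:cone}. Take any $v=\lambda(s-t)\in V$. For all sufficiently small $\al\ge0$ we have $s\al x\in A$ and $t\al y\in B$, so
\[
x-y+\frac{\al}{(1-\al)\lambda}\,v=\frac{1}{1-\al}\big((s\al x)-(t\al y)\big)\in W.
\]
Hence $x-y$ is internal to $W$. There is therefore a nonzero linear functional $L$ on $V$ with $L(w)\le L(c)$ for all $w\in W$ and $c\in C$. Both sets are invariant under positive scaling, so $L\le0$ on $W$ and $L\ge0$ on $C$. Choose $v$ with $L(v)>0$, and $\theta>0$ with $x-y+\theta v\in W$. Then $L(x-y)\le-\theta L(v)<0$. The function $u(z)=L(z-y)$ has all the required properties.
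\end{proof}

\subsection{Theorems \ref{t:main}--\ref{t:lc}}\label{s:abstract}

\begin{proof}[\bf Proof of Theorem~\ref{t:closure}]
If (ii) fails for a tremble $\ep$, then Lemma~\ref{l:sep} applies to $T_\ep(x)$ and $T_\ep(y)$, and (i) fails. So (i) implies (ii).

Assume (ii), and give $M$ any locally convex topology. Any neighbourhood of $(x,y)$ contains a product $A\times B$ of convex neighbourhoods of $x$ and $y$. For each $z$, continuity of $\al\mapsto z\al x$ and $\al\mapsto z\al y$ at $0$ gives $\ep(z)\in(0,1)$ with $z\,\ep(z)\,x\in A$ and $z\,\ep(z)\,y\in B$. By convexity, $T_\ep(x)\subset A$ and $T_\ep(y)\subset B$. So $A\times B$ meets $\Gamma$, and $(x,y)$ is in the closure of $\Gamma$. The weak topology is locally convex: its basic open sets are finite intersections of preimages of open intervals under mixture-preserving functions, and each such function is continuous along segments. Thus (ii) implies (iii).

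Finally, if $u$ is increasing and mixture preserving, then $\{(s,t):u(s)\ge u(t)\}$ is weakly closed and contains $\Gamma$. So (iii) implies (i).
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{t:main}]
Let $\Gamma^*\supset\Gamma$ be the set of pairs satisfying the equivalent conditions of Theorem~\ref{t:closure}. By (ii) and (iii), each of TC and Cl says that $\Gamma^*=\Gamma$. If MR holds, the members of $\mathcal U$ are increasing, so (i) gives $\Gamma^*=\Gamma$. Conversely, if $\Gamma^*=\Gamma$, then MR holds with $\mathcal U$ the set of all increasing mixture-preserving functions, which is nonempty since it contains the constants.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{t:lc}]
If MR holds, use the weak topology. Conversely, the proof of Theorem~\ref{t:closure} showed that $\Gamma^*$ lies in the closure of $\Gamma$ for every locally convex topology. If $\Gamma$ is closed in one of them, then $\Gamma^*=\Gamma$.
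\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{p:bounded}]
Assume UTC, and let $x\not\se y$. For some constant $\ep$, Lemma~\ref{l:sep} applies to $T_\ep(x)$ and $T_\ep(y)$. The resulting $u$ satisfies $u(x)<u(y)$ and
\[
\ep\big(u(s)-u(t)\big)\le(1-\ep)\big(u(y)-u(x)\big)\qquad\text{for all }s,t\in M,
\]
so it is bounded. Hence the bounded increasing mixture-preserving functions represent $\se$. Conversely, suppose such a function has $u(x)<u(y)$. For small enough $\ep$ we have $u(s\ep x)<u(t\ep y)$, and so $s\ep x\not\se t\ep y$, for all $s,t$. This gives UTC.
\end{proof}

\subsection{Theorem \ref{t:con}}

Let $\ca(X)$ be the space of finite signed Borel measures, with the total variation norm. For $M=P(X)$, $V$ consists of the measures of total mass zero. Call a bounded universally measurable $u\colon X\to\R$ \emph{compatible} with $\se$ if $p\mapsto p(u)$ is increasing, or equivalently if $w(u)\ge0$ for all $w\in C$. A representation by utilities of a given class exists just when, whenever $p\not\se q$, some compatible $u$ in the class has $p(u)<q(u)$.

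We use standard facts about Polish spaces, all found in \citet{K}. The space $P(X)$ is Polish, and the finitely supported measures are dense in it. Every uncountable Polish space contains a Cantor set, and any two uncountable Polish spaces are Borel isomorphic.

The positive parts of Theorem~\ref{t:con} come from the following.

\begin{prop}\label{p:UTC}
Every continuous mixture preorder on $P(X)$ satisfies $\mathrm{UTC}$. If $X$ is countable, every bounded mixture-preserving function on $P(X)$ has the form $p\mapsto p(u)$ for a bounded $u\colon X\to\R$.
\end{prop}

The negative parts come from one construction. The idea is that fixing one of the two lotteries confines the relevant measures to a weakly compact set, whereas letting both vary does not.

\begin{example}\label{x:con}
Let $S$ be $\N$ or $[0,1]$. Let $c,d\in X$ be distinct, and let $i,j$ be Borel isomorphisms of $S$ onto disjoint Borel subsets of $X\setminus\{c,d\}$. Define a bounded linear map $R\colon\ca(S)\to\ca(X)$ by
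\[
Rm=i_*m-j_*m+\Big(\sum_{s\in S}m(\{s\})\Big)(\delta_c-\delta_d),
\]
where $i_*m$ and $j_*m$ are image measures. Let $C=R(N)$, where $N$ is either $\ca(S)$ or its cone of nonnegative measures, and define $\se$ by \eqref{e:cone}. The restriction of $Rm$ to $i(S)$ determines $m$. Hence $\delta_c-\delta_d\notin C$.
\end{example}

\begin{prop}\label{p:con}
The mixture preorders of Example~\ref{x:con} are continuous.
\end{prop}

\begin{proof}[\bf Proof of Theorem~\ref{t:con}]
Part (i) follows from Propositions~\ref{p:UTC} and~\ref{p:bounded}. So do the `if' directions of (ii) and (iii): every function on a countable $X$ is Borel, and a discrete Polish space is countable and makes every function continuous.

Suppose $X$ is not discrete. Take a sequence of distinct points converging to some $a$, and label them $c,d,i(1),j(1),i(2),j(2),\dots$. Use Example~\ref{x:con} with $S=\N$ and $N$ the nonnegative measures. (The resulting preorder is even antisymmetric.) Since $R\delta_n\in C$,
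\[
\tfrac12\delta_c+\tfrac12\delta_{i(n)}\se\tfrac12\delta_d+\tfrac12\delta_{j(n)}\qquad\text{for all }n.
\]
The two sides converge to $\frac12\delta_c+\frac12\delta_a$ and $\frac12\delta_d+\frac12\delta_a$, whose difference is not in $C$. So $\se$ is continuous but not closed, and it has no representation by continuous utilities.

Suppose $X$ is uncountable. Use Example~\ref{x:con} with $S=[0,1]$ and $N=\ca(S)$. If $u$ is compatible, then $(Rm)(u)=0$ for all $m$. Taking $m=\delta_s$ gives
\[
u(i(s))-u(j(s))=u(d)-u(c)\qquad\text{for all }s\in[0,1].
\]
Taking $m$ to be Lebesgue measure, which has no atoms, shows that the left side integrates to zero. So every compatible $u$ has $u(c)=u(d)$, although $\delta_c\not\se\delta_d$. There is no representation by universally measurable utilities, and hence none by Borel utilities.
\end{proof}

\subsection{Theorem \ref{t:cl}}

Again one construction gives all the negative results. Let $\tau_k\in Q$ be the indicator of $\{k,k+1,\dots\}$. Note that $\tau_k\to0$ in $Q$.

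\begin{example}\label{x:cl}
Let $X$ be noncompact and $K\subset X$ compact. Suppose given a continuous map $\pi=(\pi_1,\pi_2,\dots)\colon K\to Q$ and points $a,a_1,a_2,\ldots\in K$ with $\pi(a)=0$ and $\pi(a_k)=\tau_k$. Since $X$ is noncompact, it has a countably infinite closed discrete subset $D$. Removing finitely many points, we may assume $D\cap K=\emptyset$. List the points of $D$ without repetition as $c$, $d$ and $d_{nk}$ for $n,k\in\N$.

For $w\in\ca(X)$ write $w_{nk}=w(\{d_{nk}\})$. Let $C$ be the set of $w$ that are concentrated on $K\cup D$ and satisfy
\begin{align}
&w(K)=w(D)=0,\qquad w_{nk}\ge0\quad\text{for all }n,k,\label{e:1}\\
&\int_K\pi_l\,dw\ \ge\ \sum_{n\ge1}\sum_{k\le l}n^2w_{nk}\quad\text{for all }l,\label{e:2}\\
&w(\{c\})=\sum_{n,k}n\,w_{nk}.\label{e:3}
\end{align}
This is a convex cone. Define $\se$ by \eqref{e:cone}.
\end{example}

\begin{prop}\label{p:cl}
The mixture preorder of Example~\ref{x:cl} is closed. If it has a representation by utilities in one of our three classes, then some compatible $u$ in that class satisfies
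\begin{equation}\label{e:gap}
\inf_k\big(u(a_k)-u(a)\big)>0.
\end{equation}
\end{prop}

The next two results are the two directions of the link with medial limits.

\begin{prop}\label{p:extract}
Let $X$ be uncountable and noncompact. There is a closed mixture preorder on $P(X)$ that has no representation by Borel utilities, and that has a representation by universally measurable utilities only if a medial limit exists.
\end{prop}

\begin{prop}\label{p:medial}
If a medial limit exists, then for every nonempty Polish space $X$, every closed mixture preorder on $P(X)$ has a representation by universally measurable utilities.
\end{prop}

\begin{proof}[\bf Proof of Theorem~\ref{t:cl}]
For the `if' directions, the compact case is the theorem of \citet{DMO}. The discrete and countable cases follow from Theorem~\ref{t:con}, since Cl implies Con. The remaining case is Proposition~\ref{p:medial}.

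The `only if' directions of (ii) and (iii) are Proposition~\ref{p:extract}. For (i), suppose $X$ is neither compact nor discrete. Choose distinct points $a,a_1,a_2,\dots$ with $a_k\to a$, and let $K$ be the set of these points. The map given by $\pi(a)=0$ and $\pi(a_k)=\tau_k$ is continuous, so Example~\ref{x:cl} applies. No continuous $u$ satisfies \eqref{e:gap}. By Proposition~\ref{p:cl}, the preorder is closed but has no representation by continuous utilities.
\end{proof}

\appendix
\section{Proofs of auxiliary results}\label{s:aux}

\begin{proof}[\bf Proof of Proposition~\ref{p:UTC}]
Suppose $p,q$ satisfy the antecedent of UTC. Applying it with $\ep/(1-\ep)=2^{-n}$, we find $s_n,t_n\in P(X)$ with
\[
p-q+2^{-n}(s_n-t_n)\in C\qquad(n\in\N).
\]
Let $t=\sum_n2^{-n}t_n\in P(X)$. Since $t\ge2^{-n}t_n$, the measure $r_n=\frac12\big(p+t+2^{-n}(s_n-t_n)\big)$ is in $P(X)$. By \eqref{e:cone}, $r_n\se\frac12(q+t)$. As $r_n\to\frac12(p+t)$, continuity gives $\frac12(p+t)\se\frac12(q+t)$. By SI, $p\se q$.

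Now let $X$ be countable, let $U$ be bounded and mixture preserving, and put $u(x)=U(\delta_x)$. The function $p\mapsto U(p)-p(u)$ is bounded, mixture preserving, and zero on finitely supported lotteries. Every $p$ has the form $r\al p'$ with $p'$ finitely supported and $\al$ arbitrarily small. So this function is zero everywhere.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{p:con}]
Fix $q\in P(X)$ and a sign $\sigma\in\{1,-1\}$. Suppose $p_n\to p$ in $P(X)$ and $p_n-q=\sigma Rm_n$ with $m_n\in N$. We must show that $p-q\in\sigma C$.

For Borel $E\subset S$, evaluation at $i(E)$ and $j(E)$ gives
\[
\sigma m_n(E)\ge-q(i(E)),\qquad-\sigma m_n(E)\ge-q(j(E)).
\]
So $|m_n(E)|\le\nu(E)$, where $\nu$ is the finite measure $\nu(E)=q(i(E))+q(j(E))$. Thus $m_n=f_n\nu$ with $|f_n|\le1$. Passing to a subsequence, $f_n$ converges weakly in $L^2(\nu)$ to some $f$. If all $f_n$ are nonnegative, so is $f$; hence $f\nu\in N$ in either case.

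For bounded continuous $g\colon X\to\R$, the map $h\mapsto(R(h\nu))(g)$ is a bounded linear functional on $L^2(\nu)$. Therefore
\[
(p-q)(g)=\lim_n\sigma(R(f_n\nu))(g)=\sigma(R(f\nu))(g).
\]
Such functions $g$ determine measures, so $p-q=\sigma R(f\nu)\in\sigma C$.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{p:cl}]
Let $p_m\to p$ and $q_m\to q$, with $w^m=p_m-q_m\in C$. We show that $w=p-q\in C$.

Put $Y=K\cup D$, a closed set. Every bounded continuous function vanishing on $Y$ has integral zero under each $w^m$, and so under $w$. Hence $w$ is concentrated on $Y$. By Tietze's extension theorem, $w^m(f)\to w(f)$ for every bounded continuous $f\colon Y\to\R$. Such an $f$ may be any continuous function on $K$ together with any bounded function on $D$. This gives \eqref{e:1} for $w$ and, with Fatou's lemma, \eqref{e:2}.

Letting $l\to\infty$ in \eqref{e:2}, we get $\sum_{n,k}n^2w_{nk}\le\|w\|\le2$, and similarly for each $w^m$. So for every $n_0$,
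\[
\sum_{n>n_0}\sum_kn\,w_{nk}\le\frac2{n_0},\qquad\sum_{n>n_0}\sum_kn\,w^m_{nk}\le\frac2{n_0}.
\]
The complementary sums, over $n\le n_0$ and all $k$, converge as $m\to\infty$, since they are integrals of one bounded function on $D$. Also $w^m(\{c\})\to w(\{c\})$. Letting $n_0\to\infty$ gives \eqref{e:3} for $w$. Thus $\se$ is closed.

By \eqref{e:3}, $\delta_c-\delta_d\notin C$. So any representation contains a compatible $u$ with $u(c)<u(d)$. For all $n,k$, the measure
\[
\delta_c-\delta_d+n(\delta_{a_k}-\delta_a)+\tfrac1n(\delta_{d_{nk}}-\delta_d)
\]
is in $C$: both sides of \eqref{e:2} equal $n$ if $l\ge k$ and $0$ otherwise, and both sides of \eqref{e:3} equal $1$. Hence
\[
n\big(u(a_k)-u(a)\big)\ge u(d)-u(c)-\tfrac2n\sup|u|\qquad\text{for all }n,k.
\]
Fixing $n$ so large that the right side is positive gives \eqref{e:gap}.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{p:extract}]
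Let $K\subset X$ be a Cantor set, identified with $(\{0,1\}^\N)^\N$. Reading each coordinate as a binary expansion gives a continuous surjection $\pi\colon K\to Q$. Choosing standard expansions gives a Borel map $\rho\colon Q\to K$ with $\pi\circ\rho$ the identity. Put $a=\rho(0)$ and $a_k=\rho(\tau_k)$, and let $\se$ be the closed preorder of Example~\ref{x:cl}.

Suppose $\se$ has a representation by universally measurable utilities, and take a compatible $u$ satisfying \eqref{e:gap}. Define $f(\xi)=u(\rho(\xi))-u(a)$ on $Q$. This function is bounded and universally measurable, and it is Borel if $u$ is. If $\mu,\mu'\in P(Q)$ and $b(\mu)\ge b(\mu')$ coordinatewise, then $\rho_*\mu-\rho_*\mu'$ satisfies \eqref{e:1}--\eqref{e:3}, so $\mu(f)\ge\mu'(f)$. Comparing $\mu$ with $\delta_{b(\mu)}$ in both directions gives
\begin{equation}\label{e:bary}
f(b(\mu))=\int_Qf\,d\mu.
\end{equation}
In particular $f$ is affine. It is also monotone, with $f(0)=0$. So it extends to a positive linear functional $L$ on $\ell^\infty$.

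Let $\gamma_l\ge0$ be the value of $L$ at the $l$th unit vector; then $\sum_l\gamma_l\le L(\tau_1)<\infty$. Writing $\xi\tau_k$ for the coordinatewise product, set
\[
L'(\xi)=L(\xi)-\sum_l\gamma_l\xi_l=\lim_kL(\xi\tau_k).
\]
This functional is positive and vanishes on finitely supported sequences. By \eqref{e:gap}, $L'(\tau_1)=\lim_kf(\tau_k)>0$. The function $\xi\mapsto\sum_l\gamma_l\xi_l$ is continuous on $Q$ and satisfies the identity \eqref{e:bary}. Therefore $\Lambda=L'/L'(\tau_1)$ is a medial limit, and it is Borel on $Q$ if $u$ is Borel.

It remains to recall the standard reason why no medial limit is Borel. On $\{0,1\}^\N$, $\Lambda$ is unaffected by changing finitely many coordinates. If it were Borel, the topological zero--one law \citep[\S8]{K} would make it equal to a constant $s$ on a comeagre set $G$. For $r\in\{2,3\}$, view $\{1,\dots,r\}^\N$ as the space of partitions of $\N$ into $r$ labelled cells. The map sending a partition to the indicator of a given cell is continuous and open, so the preimage of $G$ is comeagre. Some partition thus has all $r$ indicators in $G$, and additivity gives $rs=1$. This cannot hold for both values of $r$.
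\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{p:medial}]
Let $\Lambda$ be a medial limit. It lies between $\liminf$ and $\limsup$. If $u_n\colon X\to[0,1]$ are universally measurable, then so is $u(x)=\Lambda((u_n(x))_n)$, and
\begin{equation}\label{e:med}
p(u)=\Lambda\big((p(u_n))_n\big)\qquad\text{for all }p\in P(X).
\end{equation}
Indeed, given $p$, the map $x\mapsto(u_n(x))_n$ agrees $p$-almost everywhere with a Borel map $X\to Q$, and we apply the definition of $\Lambda$ to the image of $p$ under that map.

Let $\se$ be closed, and fix $p_0\not\se q_0$. By Theorem~\ref{t:con}(i), after rescaling, there is an increasing mixture-preserving $U\colon P(X)\to[0,1]$ with $\gamma:=U(q_0)-U(p_0)>0$. For $\eta\ge0$, call $A\subset\Gamma$ \emph{$\eta$-good} if some universally measurable $u\colon X\to[0,1]$ satisfies
\[
q_0(u)-p_0(u)\ge\gamma-\eta,\qquad p(u)-q(u)\ge-\eta\quad\text{for all }(p,q)\in A.
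\]
Subsets of $\eta$-good sets are $\eta$-good. It suffices to show that $\Gamma$ is $0$-good, since the witness is then compatible and has $p_0(u)<q_0(u)$.

\smallskip
\emph{Step 1. If $A_1\subset A_2\subset\cdots$, each $A_n$ is $\eta_n$-good, and $\eta_n\to\eta$, then $\bigcup_nA_n$ is $\eta$-good.}
Take witnesses $u_n$, and let $u$ be their pointwise medial limit. Each required inequality follows from \eqref{e:med} and $\Lambda\ge\liminf$.

\smallskip
\emph{Step 2. For $\eta>0$, every nonempty compact $H\subset\Gamma$ has an $\eta$-good open neighbourhood in $\Gamma$.}
Form $H^*$ by adding an isolated point $*$ to $H$. For continuous $u\colon X\to[0,1]$, define a continuous function $g_u$ on $H^*$ by
\[
g_u(p,q)=p(u)-q(u),\qquad g_u(*)=q_0(u)-p_0(u)-\gamma.
\]
It is enough to find $u$ with $g_u>-\eta$ throughout $H^*$, for then $\{(p,q)\in\Gamma:p(u)-q(u)>-\eta\}$ is the desired neighbourhood.

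Suppose there is no such $u$. In the Banach space of continuous functions on $H^*$, the convex set of all $g_u$ is then disjoint from the open convex set $\{g:g>-\eta\}$. The Hahn--Banach and Riesz theorems give a nonzero measure $m$ on $H^*$ with $m(g_u)\le m(g)$ for all $u$ and all $g>-\eta$. This forces $m\ge0$. Normalizing $m$ to be a probability measure, we obtain
\begin{equation}\label{e:minimax}
m(g_u)\le-\eta\qquad\text{for all continuous }u\colon X\to[0,1].
\end{equation}
Write $m=(1-\kappa)m'+\kappa\delta_*$, with $m'\in P(H)$ and $\kappa\in[0,1]$. Let $(\bar p,\bar q)=\int(p,q)\,dm'$, the integral being taken setwise. Approximating $m'$ narrowly by finitely supported measures on $H$ exhibits $(\bar p,\bar q)$ as a limit of convex combinations of points of $H$. Since $\Gamma$ is convex and closed, $\bar p\se\bar q$. Put
\[
r=(1-\kappa)\bar p+\kappa q_0,\qquad r'=(1-\kappa)\bar q+\kappa p_0.
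\]
Then $m(g_u)=r(u)-r'(u)-\kappa\gamma$, and $U(r)-U(r')\ge\kappa\gamma$.

By the Jordan decomposition, $r-r'=\theta(s-t)$, where $s,t\in P(X)$ and $\theta=(r-r')^+(X)$. Dividing $r+\theta t=r'+\theta s$ by $1+\theta$ and applying $U$, we get
\[
U(r)-U(r')=\theta\big(U(s)-U(t)\big)\le\theta.
\]
On the other hand, regularity of measures and Urysohn's lemma give $\sup_u(r(u)-r'(u))=\theta$. So $\sup_um(g_u)=\theta-\kappa\gamma\ge0$, contradicting \eqref{e:minimax}.

\smallskip
\emph{Step 3. For $\eta>0$, $\Gamma$ is $\eta$-good.}
Suppose not. Being closed in $P(X)\times P(X)$, $\Gamma$ is Polish; fix a compatible complete metric. For each $n$, countably many closed balls of radius $1/n$ cover $\Gamma$. By Step~1, a set that is not $\eta$-good intersects some finite union of these balls in a set that is not $\eta$-good. We can therefore choose closed sets $\Gamma\supset A_1\supset A_2\supset\cdots$, none of them $\eta$-good, such that $A_n$ is covered by finitely many balls of radius $1/n$. They are nonempty, since Step~2 implies that the empty set is $\eta$-good.

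Any sequence of points $z_n\in A_n$ is totally bounded, and so has a subsequence converging to a point of $H=\bigcap_nA_n$. It follows that $H$ is nonempty, and that every open set containing $H$ contains some $A_n$. Also $H$ is compact, being closed and totally bounded. By Step~2 some $A_n$ is $\eta$-good, a contradiction.

\smallskip
Finally, apply Step~1 with $A_n=\Gamma$ and $\eta_n=1/n$. It shows that $\Gamma$ is $0$-good.
\end{proof}

\end{document}
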